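\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Gradients of single layer potentials]{The Dini threshold for the failure of $L^2$ boundedness of gradients of single layer potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

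\begin{document}

\begin{abstract}
Let $T_\mu$ be the gradient of the single layer potential of a uniformly elliptic operator in divergence form in $\R^{n+1}$, $n\geq1$. We determine the moduli of continuity of the coefficients which force $T_\mu$ to be unbounded in $L^2(\mu)$ for every totally irregular measure $\mu$: they are exactly the Dini moduli. The positive result holds for coefficients of Dini mean oscillation, and also for measurable coefficients which satisfy a Dini condition in quadratic mean only at $\mu$-almost every point. It follows from a two-sided comparison of $T_\mu$ with the Riesz transform. Previously this was known under a log-Dini condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how regular the coefficients of an elliptic operator must be for the theorem of Eiderman, Nazarov and Volberg \cite{ENV} to hold for its single layer potential. A non-zero Radon measure $\mu$ in $\R^{n+1}$ is called \emph{totally irregular} if its densities
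$$\Theta^{n,*}(x,\mu)=\limsup_{r\to0}\frac{\mu(B(x,r))}{(2r)^n},\qquad \Theta^n_*(x,\mu)=\liminf_{r\to0}\frac{\mu(B(x,r))}{(2r)^n}$$
satisfy $0=\Theta^n_*(x,\mu)<\Theta^{n,*}(x,\mu)<\infty$ for $\mu$-a.e.\ $x$. By \cite{ENV}, for such a measure the Riesz transform
$$\RR_\mu f(x)=\int\frac{x-y}{|x-y|^{n+1}}\,f(y)\,d\mu(y)$$
is unbounded in $L^2(\mu)$. Nazarov, Tolsa and Volberg combined this with their solution of the David--Semmes problem in codimension one \cite{NToV1} and proved in \cite{NToV2} that a set $X$ with $\HH^n(X)<\infty$ is $n$-rectifiable whenever $\RR_{\HH^n|_X}$ is bounded in $L^2(\HH^n|_X)$. Here a set is $n$-rectifiable if countably many Lipschitz images of $\R^n$ cover $\HH^n$-almost all of it. A measure is $n$-rectifiable if it is absolutely continuous with respect to the restriction of $\HH^n$ to such a set.

Let $A$ be an \emph{elliptic matrix}. By this we mean a real, measurable, possibly non-symmetric $(n+1)\times(n+1)$ matrix function on $\R^{n+1}$ such that, for a.e.\ $x$ and all $\xi,\eta$,
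\begin{equation}\label{ell}
\Lambda^{-1}|\xi|^2\leq\langle A(x)\xi,\xi\rangle,\qquad \langle A(x)\xi,\eta\rangle\leq\Lambda|\xi||\eta|.
\end{equation}
Put $L_A=-\dv(A\nabla)$. Weak solutions $u\in W^{1,2}_{\rm loc}$ of $L_Au=0$ are called $L_A$-harmonic. Let $\EE(x,y)$ be the fundamental solution of $L_A$, and set
$$K(x,y)=\nabla_1\EE(x,y),\qquad T_\ve\nu(x)=\int_{|x-y|>\ve}K(x,y)\,d\nu(y),\qquad T_*\nu=\sup_{\ve>0}|T_\ve\nu|.$$
We write $T_{\mu,\ve}f=T_\ve(f\mu)$ and $\|T_\mu\|=\sup_{\ve>0}\|T_{\mu,\ve}\|_{L^2(\mu)\to L^2(\mu)}$, and we call $T_\mu$ bounded in $L^2(\mu)$ if $\|T_\mu\|<\infty$. The same conventions apply to other kernels. The regularity of $A$ will be measured by
$$\Omega_q(x,r)=\left(\fint_{B(x,r)}\Bigl|A-\fint_{B(x,r)}A\Bigr|^q\right)^{1/q},\qquad \Omega(r)=\sup_x\Omega_1(x,r).$$

Conde-Alonso, Mourgoglou and Tolsa \cite{CMT} proved that $T_\mu$ is unbounded for every totally irregular $\mu$ if $A$ is H\"older continuous. For the same matrices, Prat, Puliatti and Tolsa \cite{PPT} obtained the analogues of \cite{NToV1,NToV2}. The strongest result known to us is due to Molero, Mourgoglou, Puliatti and Tolsa \cite{MMPT}. For $n\geq2$ and compactly supported measures with growth of degree $n$, they showed that $1+\|T_\mu\|\approx1+\|\RR_\mu\|$, which implies all these theorems. Their hypothesis at small scales is the log-Dini condition
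\begin{equation}\label{logdini}
\int_0^1\Omega(r)\,\log\frac1r\;\frac{dr}r<\infty,
\end{equation}
which is also assumed in the later work \cite{MMP}.

We replace \eqref{logdini} by either of the following conditions:
\begin{align}
&\int_0^1\Omega(r)\,\frac{dr}r<\infty,\tag{D1}\label{D1}\\
&\int_0^1\Omega_2(x,r)\,\frac{dr}r<\infty\quad\text{for $\mu$-a.e.\ $x$.}\tag{D2}\label{D2}
\end{align}
The first says that $A$ has Dini mean oscillation. The second asks for no uniformity in $x$ and allows $A$ to be discontinuous. In both cases $K(x,y)$ exists as a classical gradient for $\mu$-a.e.\ $x$ and all $y\neq x$, by Lemma \ref{lemdiff}. Our main result is the following.

\begin{ltheorem}\label{thA}
Let $n\geq1$, let $A$ be an elliptic matrix, and let $\mu$ be a non-zero Radon measure in $\R^{n+1}$ with $0<\Theta^{n,*}(x,\mu)<\infty$ for $\mu$-a.e.\ $x$.
\begin{itemize}
\item[(a)] Assume \eqref{D1} or \eqref{D2}. If $T_\mu$ is bounded in $L^2(\mu)$, then $\mu$ is $n$-rectifiable. In particular, $T_\mu$ is unbounded if $\mu$ is totally irregular.
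\item[(b)] Assume \eqref{D1}, and let $\mu$ have compact support. Then the restriction of $\mu$ to $\{T_*\mu<\infty\}$ is $n$-rectifiable. In particular, $T_*\mu=\infty$ $\mu$-a.e.\ if $\mu$ is totally irregular.
\end{itemize}
\end{ltheorem}

We deduce it from a comparison of norms. Call a bounded Borel set $G$ a \emph{Dini set} for $A$ if either \eqref{D1} holds or
\begin{equation}\label{unif}
\lim_{\rho\to0}\,\sup_{x\in G}\int_0^\rho\Omega_2(x,r)\,\frac{dr}r=0.
\end{equation}

\begin{ltheorem}\label{thB}
Let $n\geq1$ and let $G\subset\R^{n+1}$ be a Dini set for an elliptic matrix $A$. For every finite measure $\mu$ without atoms which is concentrated on $G$,
$$\|T_\mu\|\approx\|\RR_\mu\|,$$
with constants depending only on $n$, $A$ and $G$.
\end{ltheorem}

Thus the geometric descriptions of the measures with bounded Riesz transform in \cite{NToV1,DT} are valid for $T_\mu$ on Dini sets. The next theorem shows that the Dini condition cannot be relaxed at all. We denote by $M_\mu$ the centered Hardy--Littlewood maximal operator of $\mu$.

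\begin{ltheorem}\label{thC}
Let $n\geq1$ and let $\varpi$ be a concave modulus of continuity with $\int_0^1\varpi(r)\frac{dr}r=\infty$. There are a symmetric elliptic matrix $A$ with $|A(x)-A(y)|\leq\varpi(|x-y|)$ for all $x,y$, a compact set $X\subset\R^{n+1}$ and a probability measure $\mu\approx\HH^n|_X$ such that:
\begin{itemize}
\item[(a)] $\mu$ is totally irregular.
\item[(b)] All $L_A$-harmonic functions are $C^1$, $|K(x,y)|\lesssim|x-y|^{-n}$ for $|x-y|\leq1$, and $T_\mu$ is bounded in $L^2(\mu)$. In fact, $K(x,\cdot)=0$ for $x\in X$.
\item[(c)] If $f\in L^1(\mu)$, $x\in X$ and $0<|z-x|\leq2\dist(z,X)$, then
$$\int|K(z,y)|\,|f(y)|\,d\mu(y)\lesssim M_\mu f(x).$$
\end{itemize}
There is also such a triple satisfying \textup{(b)} in which $X$ is purely $n$-unrectifiable and $\mu$ is AD-regular, that is, $\mu(B(x,r))\approx r^n$ for $x\in X$ and $r\leq1$.
\end{ltheorem}

So \emph{the theorem of \cite{CMT} holds for all elliptic matrices with a given concave modulus of continuity if and only if that modulus is Dini}. For the moduli $(\log\frac1r)^{-\beta}$, the range covered by \cite{MMPT} is $\beta>2$, and the exact range is $\beta>1$.

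Property (c) shows that the example is not an effect of evaluating $K$ on a Lebesgue null set. The non-tangential maximal function of the gradient of the single layer potential is bounded in $L^2(\mu)$ too. Also, the single layer potential of $\mu$ is Lipschitz, although $X$ is removable for Lipschitz harmonic functions by \cite{NToV2}. We do not know whether there are examples in which the kernel does not degenerate on $X$.

The logarithm in \eqref{logdini} appears because freezing the coefficients changes $K(x,y)$ by as much as $r^{-n}\int_0^r\Omega(t)\frac{dt}t$, where $r=|x-y|$. Our main point, Proposition \ref{propker}, is that the non-summable part of this error is a matrix factor which depends only on $x$ and on the scale, and has bounded variation in the scale. A summation by parts removes it. After that we follow the strategy of \cite{MMPT}: we use spherical harmonics and the theorem of D\k{a}browski and Tolsa \cite{DT} to absorb the difference between $T_\mu$ and a constant coefficient operator. The matrix factor is akin to the dynamical system of Maz'ya and McOwen \cite{MM}. To isolate it we use that solutions are more regular at their critical points, a phenomenon studied by Choi, Dong and Kim \cite{CDK}.

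The matrix in Theorem \ref{thC} is built from nested neutral inclusions in the spirit of Hashin and Shtrikman \cite{HS}. Radially anisotropic coefficients of this kind were used around a single point by Jin, Maz'ya and Van Schaftingen \cite{JMV}. We analyze general solutions by the compactness method of Avellaneda and Lin \cite{AL}. A related phenomenon was found by David and Mayboroda \cite{DM}, who constructed an operator with bounded coefficients whose elliptic measure on a planar Cantor set is comparable to length.

\subsection*{Notation}
The relation $a\lesssim b$ means $a\leq Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. In Sections \ref{sec2}--\ref{sec4} constants may depend on $n$, $\Lambda$ and, under \eqref{D1}, on $\Omega$. The ball $tB$ has the same center as $B$ and $t$ times its radius. A measure $\mu$ has \emph{growth} $c_0$ if $\mu(B(x,r))\leq c_0r^n$ for all $x$ and $r$. We put $M_n\nu(x)=\sup_{r>0}r^{-n}|\nu|(B(x,r))$. If $\mu$ has growth $c_0$, then $M_n(f\mu)\leq c_0M_\mu f$, and hence
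\begin{equation}\label{max}
\|M_n(f\mu)\|_{L^2(\mu)}\lesssim c_0\|f\|_{L^2(\mu)}.
\end{equation}

\section{Fundamental solutions on Dini sets}\label{sec2}

Fix a Dini set $G$. To treat both cases together, let $(p,q)=(\infty,1)$ if \eqref{D1} holds, and $(p,q)=(2,2)$ otherwise. If $B$ has radius $r\leq1$ and $u$ is $L_A$-harmonic in $2B$, then
\begin{equation}\label{rev}
\Bigl(\fint_B|\nabla u|^p\Bigr)^{1/p}\lesssim\frac1r\,\inf_{c\in\R}\fint_{2B}|u-c|\lesssim\fint_{2B}|\nabla u|.
\end{equation}
The second inequality is Poincar\'e's. For $p=2$ the first one follows from the estimates of Caccioppoli and Moser. For $p=\infty$ the left side is a supremum, and the inequality is the rescaled gradient estimate of Dong and Kim \cite[Theorem 1.5 and its proof]{DK2}; see also \cite{MMPT}.

The function $\EE(\cdot,y)$ belongs to $W^{1,1}_{\rm loc}$, is $L_A$-harmonic away from $y$, and satisfies
\begin{equation}\label{fund}
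\int A\nabla_1\EE(\cdot,y)\cdot\nabla\phi=\phi(y),\qquad\int_{B(y,r)}|\nabla_1\EE(\cdot,y)|\lesssim r
\end{equation}
for all $\phi\in C_c^\infty$ and $r>0$. See \cite{HK} for $n\geq2$. For $n=1$ see \cite{DoM,DK1}; there $\EE(\cdot,y)$ is uniformly in BMO, and the inequality follows from Caccioppoli's estimate on dyadic annuli.

\subsection{Reduction to constant, symmetric coefficients}
For a constant symmetric matrix $E$ satisfying \eqref{ell}, let $\Gamma_E$ be the fundamental solution of $L_E$ with pole at $0$, so that
\begin{equation}\label{gamma}
\nabla\Gamma_E(z)=-\frac{c_n}{\sqrt{\det E}}\;\frac{E^{-1}z}{|E^{-1/2}z|^{n+1}}.
\end{equation}
Fix a radial function $\varphi\in C_c^\infty(B(0,\Lambda^{-1/2}))$ with integral $1$, and set
$$\varphi_{E,r}(z)=r^{-n-1}(\det E)^{-1/2}\varphi(E^{-1/2}z/r).$$
This function is supported in $B(0,r)$. By the mean value property, $\int v\,\varphi_{E,r}=v(0)$ for every $v$ which is $L_E$-harmonic in $B(0,r)$.

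Given $x\in\R^{n+1}$ and $k\geq0$, let $B_k=B(x,2^{-k})$, let $\bar A_k$ be the mean of $A$ on $B_k$, and let $E_k$ be the symmetric part of $\bar A_k$. Note that $L_{\bar A_k}=L_{E_k}$. We write
$$\omega_k=\Omega_q(x,2^{-k}),\qquad\delta_k=\sum_{j\geq k}\omega_j,$$
$$m_k(u)=\int\nabla u(z)\,\varphi_{E_k,2^{-k}}(z-x)\,dz,\qquad N_k(u)=\Bigl(\fint_{B_k}|\nabla u|^p\Bigr)^{1/p},$$
and we display the point $x$ only when necessary. Clearly $|\bar A_{k+1}-\bar A_k|\lesssim\omega_k\lesssim1$ and $|m_k(u)|\lesssim N_k(u)$. Since $\omega_k\lesssim\Omega_q(x,r)$ for $2^{-k}\leq r\leq2^{1-k}$, we have $\delta_k\to0$ uniformly on $G$.

\begin{lemma}\label{lemstep}
Let $u$ be $L_A$-harmonic in $B_k$, with $N_k(u)<\infty$. Then
\begin{equation}\label{step1}
|m_{k+1}(u)-m_k(u)|\lesssim\omega_kN_k(u),
\end{equation}
and, for every integer $h\geq1$,
\begin{equation}\label{step2}
\inf_c\,2^{k+h}\fint_{B_{k+h}}|u(z)-c-m_k(u)\cdot(z-x)|\,dz\lesssim\bigl(2^{-h}+2^{(n+2)h}\omega_k\bigr)N_k(u).
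\end{equation}
\end{lemma}

\begin{proof}
We may assume that $x=0$, $k=0$, $N_0(u)=1$ and $\int_{B_0}u=0$. Let $g=(A-\bar A_0)\nabla u\,\chi_{B_0}$ and $w=\sum_i\partial_i\Gamma_{E_0}*g_i$. By H\"older's inequality, $\|w\|_{L^1(B_0)}\lesssim\|g\|_{L^1}\lesssim\omega_0$. In $B_0$ we have $L_{E_0}w=\dv g=L_{E_0}u$. Hence $v=u-w$ is $L_{E_0}$-harmonic there, $\|v\|_{L^1(B_0)}\lesssim1$, and $|\nabla^2v|\lesssim1$ in $B_1$. For $r=1$ and $r=1/2$, the mean value property gives
$$\Bigl|\int\nabla u\,\varphi_{E_0,r}-\nabla v(0)\Bigr|=\Bigl|\int w\,\nabla\varphi_{E_0,r}\Bigr|\lesssim\omega_0.$$
Since $\|\varphi_{E_1,1/2}-\varphi_{E_0,1/2}\|_\infty\lesssim|E_1-E_0|\lesssim\omega_0$, we get \eqref{step1}. For \eqref{step2}, take $c=v(0)$ and use Taylor's formula for $v$, together with $|m_0(u)-\nabla v(0)|\lesssim\omega_0$ and $\fint_{B_h}|w|\lesssim2^{(n+1)h}\omega_0$.
\end{proof}

\subsection{The gradient at a Dini point}

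\begin{lemma}\label{lemdiff}
There are $\delta_*>0$ and $\gamma\in(0,1/2]$ with the following property. Suppose that $\delta_k(x)\leq\delta_*$ and that $u$ is $L_A$-harmonic in $B_k$, with $N_k(u)<\infty$. Then:
\begin{itemize}
\item[(a)] $N_j(u)\lesssim N_k(u)$ for all $j\geq k$.
\item[(b)] $u$ is differentiable at $x$, $\nabla u(x)=\lim_jm_j(u)$, and $|\nabla u(x)|\lesssim N_k(u)$.
\item[(c)] If $\nabla u(x)=0$, then $|m_k(u)|\lesssim N_k(u)\sum_{j\geq k}2^{-\gamma(j-k)}\omega_j$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit $u$ from the notation. Fix $h$ large and then $\delta_*$ small. By \eqref{rev} and \eqref{step2},
\begin{equation}\label{iter}
N_{j+h+1}\leq C|m_j|+\tfrac14N_j\qquad\text{for }j\geq k.
\end{equation}
Let $Y_J=\max_{k\leq j\leq J}N_j$. By \eqref{step1}, $|m_j|\leq CN_k+C\delta_*Y_J$ for $k\leq j\leq J$. Also $N_j\lesssim N_k$ for $k\leq j\leq k+h$. Thus $Y_J\leq CN_k+(C\delta_*+\frac14)Y_J$, and (a) follows if $\delta_*$ is small.

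By \eqref{step1} and (a), the vectors $m_j$ converge to some $\xi$ with $|\xi|\lesssim N_k$. Applying (a) from the index $j$ on, we get
\begin{equation}\label{tail}
|m_j-\xi|\lesssim\delta_jN_j\qquad\text{for }j\geq k.
\end{equation}
Let $u_j(z)=2^j(u(x+2^{-j}z)-u(x))$. Letting first $k\to\infty$ and then $h\to\infty$ in \eqref{step2}, we find that $\inf_c\int_{B(0,1)}|u_j(z)-c-\xi\cdot z|\,dz\to0$. The functions $u_j$ vanish at $0$, and they are equicontinuous on $B(0,1/2)$ by (a) and the De Giorgi--Nash theorem. So they converge uniformly there to $\xi\cdot z$, which proves (b).

If $\xi=0$, then \eqref{iter} and \eqref{tail} give $N_{j+h+1}\leq\frac12N_j$, provided $\delta_*$ is small. Hence $N_j\lesssim2^{-\gamma(j-k)}N_k$ with $\gamma=1/(h+1)$. Summing \eqref{step1} over $j\geq k$ yields (c).
\end{proof}

For every $x\in\R^{n+1}$, define
$$\tau_k(x)=2^{-\gamma k}+\sum_{j\geq0}2^{-\gamma|j-k|}\omega_j(x).$$
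Unlike $\delta_k$, this sequence is summable on $G$. Indeed, splitting the sum in $j$ at $l/2$,
\begin{equation}\label{eta}
\eta_l:=\sup_{x\in G}\sum_{k\geq l}\tau_k(x)\lesssim2^{-\gamma l/2}+\sup_{x\in G}\delta_{\lceil l/2\rceil}(x)\longrightarrow0\qquad\text{as }l\to\infty.
\end{equation}

\begin{lemma}\label{lemU}
There is $k_0\geq4$ such that for each $x\in G$ there are invertible matrices $U_k=U_k(x)$, $k\geq k_0$, with
\begin{equation}\label{U}
|U_k|+|U_k^{-1}|\lesssim1,\qquad|U_k-I|\lesssim\delta_k,\qquad|U_{k+1}-U_k|\lesssim\omega_k,
\end{equation}
such that $|\nabla u(x)-U_km_k(u)|\lesssim\tau_k(x)N_k(u)$ for all $L_A$-harmonic functions $u$ in $B_k$.
\end{lemma}

\begin{proof}
Take $k_0$ so that $\sup_G\delta_{k_0-1}$ is small. For $1\leq i\leq n+1$, let $F_i$ be $L_A$-harmonic in $B_{k_0-1}$, with $F_i-z_i\in W^{1,2}_0(B_{k_0-1})$. Testing the equation with $F_i-z_i$ gives
$$\fint_{B_{k_0-1}}|\nabla F_i-e_i|^2\lesssim\fint_{B_{k_0-1}}|A-\bar A_{k_0-1}|^2\lesssim\omega_{k_0-1}.$$
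By \eqref{rev} and Lemma \ref{lemdiff}(a), $N_k(F_i)\lesssim1$ for all $k\geq k_0$. Let $P_k$ be the matrix with columns $m_k(F_i)$. Then $|P_{k_0}-I|\lesssim\omega_{k_0-1}^{1/2}$ and $|P_{k+1}-P_k|\lesssim\omega_k$, so we may assume that $|P_k-I|\leq1/2$ for all $k\geq k_0$. The limit $P_\infty$ has columns $\nabla F_i(x)$. The matrices $U_k=P_\infty P_k^{-1}$ satisfy \eqref{U}.

Given $u$, let $\xi=P_\infty^{-1}\nabla u(x)$ and $w=u-\sum_i\xi_iF_i$. Then $\nabla w(x)=0$ and $N_k(w)\lesssim N_k(u)$. By Lemma \ref{lemdiff}(c),
$$|m_k(u)-P_k\xi|=|m_k(w)|\lesssim\tau_k(x)N_k(u).$$
Since $U_kP_k\xi=\nabla u(x)$, the lemma follows.
\end{proof}

\subsection{An expansion of the kernel}

\begin{proposition}\label{propker}
If $x\in G$, $k\geq k_0$ and $2^{2-k}<|x-y|\leq2^{3-k}$, then
$$\bigl|K(x,y)-U_k(x)\nabla\Gamma_{E_k(x)}(x-y)\bigr|\lesssim2^{kn}\bigl(\tau_k(x)+\tau_k(y)\bigr).$$
\end{proposition}

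\begin{proof}
Write $r=2^{-k}$, $u=\EE(\cdot,y)$, $\bar A=\bar A_k(x)$ and $E=E_k(x)$. By \eqref{rev} and \eqref{fund}, $N_k(u)\lesssim r^{-n}$. In view of Lemma \ref{lemU}, it suffices to prove that
\begin{equation}\label{goal}
|m_k(u)-\nabla\Gamma_E(x-y)|\lesssim r^{-n}\tau_k(y).
\end{equation}

Let $\psi=\Gamma_E*\varphi_{E,r}(\cdot-x)$. This smooth function satisfies $L_E\psi=\varphi_{E,r}(\cdot-x)$ and
$$|\nabla^i\psi(z)|\lesssim(r+|z-y|)^{1-n-i},\qquad i=1,2.$$
By the mean value property, $\nabla\psi(y)=-\nabla\Gamma_E(x-y)$. The identity in \eqref{fund}, and the identities $\int\partial_iu\,\partial_j\phi=\int\partial_ju\,\partial_i\phi$, remain valid when $\phi$ is a first derivative of $\psi$. Indeed, by \eqref{fund}, a cutoff at distance $R$ produces an error $O(R^{-n})$. Therefore
$$\int A\nabla u\cdot\nabla\partial_j\psi=-\partial_j\Gamma_E(x-y),\qquad\int\bar A\nabla u\cdot\nabla\partial_j\psi=\int\partial_ju\,\dv(E\nabla\psi)=-m_k(u)\cdot e_j.$$
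Subtracting, we obtain
\begin{equation}\label{int}
|m_k(u)-\nabla\Gamma_E(x-y)|\lesssim\int\frac{|A(z)-\bar A|\,|\nabla u(z)|}{(r+|z-y|)^{n+1}}\,dz.
\end{equation}

By \eqref{fund}, the region $|z-y|\geq1$ contributes at most $C\lesssim r^{-n}2^{-\gamma k}$. For $j\geq0$, let $V_j=B(y,2^{-j})\setminus B(y,2^{-j-1})$. By \eqref{rev} and \eqref{fund}, $(\fint_{V_j}|\nabla u|^p)^{1/p}\lesssim2^{jn}$. Since $B(x,r)\subset B(y,16r)$, we have $|\bar A-\bar A_{k-4}(y)|\lesssim\omega_{k-4}(y)$. Telescoping,
$$\Bigl(\fint_{V_j}|A-\bar A|^q\Bigr)^{1/q}\lesssim\sum_{i=\min(j,k-4)}^{\max(j,k-4)}\omega_i(y)\lesssim2^{\gamma|j-k|}\tau_k(y).$$
By H\"older's inequality, the contribution of $V_j$ to \eqref{int} is at most a constant times
$$\frac{2^{-j}}{(2^{-k}+2^{-j})^{n+1}}\,2^{\gamma|j-k|}\tau_k(y)\leq r^{-n}\,2^{-(1-\gamma)|j-k|}\tau_k(y).$$
Summing over $j$ gives \eqref{goal}.
\end{proof}

\section{Odd kernels and approximation of $\mu$}\label{sec3}

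Call $H$ a \emph{standard odd kernel} if it is odd and $|\nabla^jH(z)|\leq|z|^{-n-j}$ for $z\neq0$ and $j=0,1,2$. Put $H^{(t)}=H\chi_{\{|z|>t\}}$. We will use the following theorem of D\k{a}browski and Tolsa, whose second assertion relies on the work of Girela-Sarri\'on \cite{Gi}.

\begin{theorem}[Corollaries 1.3 and 1.4 in \cite{DT}]\label{thDT}
Let $\sigma$ be a Radon measure in $\R^{n+1}$ without atoms. If $\sigma'$ is a bilipschitz image of $\sigma$, then $\|\RR_{\sigma'}\|\approx\|\RR_\sigma\|$, with constants depending on $n$ and the bilipschitz constant. If $H$ is a standard odd kernel, then $\|H^{(t)}*(f\sigma)\|_{L^2(\sigma)}\lesssim\|\RR_\sigma\|\,\|f\|_{L^2(\sigma)}$ for all $t>0$.
\end{theorem}

We also use the consequence of Cotlar's inequality proved in \cite{NTrV}. If $\sigma$ has growth $c_0$ and a Calder\'on--Zygmund operator $S_\sigma$ is bounded in $L^2(\sigma)$, then its maximal truncation has norm at most $C(c_0+\|S_\sigma\|)$.

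For the absorption argument we need a version of these results in which only the scales above $\ve$ appear. Let $\RR^E$ be the operator with kernel $\nabla\Gamma_E(x-y)$. For $H$ odd and homogeneous of degree $-n$, write $[H]=\|H\|_{C^{2n+4}(\mathbb S^n)}$, and set
$$\cS_\ve\nu(x)=\sup_{[H]\leq1}\,\sup_{t\geq\ve}\,|H^{(t)}*\nu(x)|.$$

\begin{lemma}\label{lemgrand}
Let $\mu$ be a finite measure with growth $c_0$, and let $E$ be a constant symmetric matrix satisfying \eqref{ell}. For all $\ve>0$,
$$\|\cS_\ve(f\mu)\|_{L^2(\mu)}\lesssim\kappa_\ve\|f\|_{L^2(\mu)},\qquad\text{where }\kappa_\ve=c_0+\sup_{t\geq\ve}\|\RR^E_{\mu,t}\|<\infty.$$
\end{lemma}

\begin{proof}
Take a grid of half-open cubes $Q$ of diameter $\ve$. Let $\sigma$ be the measure with constant density on each $Q$ such that $\sigma(Q)=\mu(Q)$. Its density is at most $Cc_0/\ve$, and it has growth $Cc_0$.

Let $H$ be a standard odd kernel and $t\geq\ve$. If $|x-x'|\leq\ve$ and $|y-y'|\leq\ve$, then
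$$|H^{(t)}(x-y)-H^{(t)}(x'-y')|\lesssim t\,(t+|x-y|)^{-n-1}.$$
This follows from the size of $H$ if $|x-y|\leq5t$, and from its smoothness otherwise. Consequently, if $\nu(Q)=\nu'(Q)$ and $|\nu'|(Q)\leq|\nu|(Q)$ for all $Q$, then
\begin{equation}\label{transfer}
|H^{(t)}*\nu(x)|\leq|H^{(t)}*\nu'(x')|+CM_n\nu(x)\quad\text{for $x,x'$ in the same cube.}
\end{equation}

Apply this to a multiple of $\nabla\Gamma_E$, with $\nu=g\sigma$ and $\nu'=g'\mu$, where $g'$ equals the $\sigma$-mean of $g$ on each cube. Square, average in $x'$ with respect to $\mu$, and integrate in $x$ with respect to $\sigma$. By \eqref{max}, we get $\|\RR^E_{\sigma,t}\|\lesssim\kappa_\ve$ for $t\geq\ve$. The same holds for $t<\ve$ by Schur's test, because $\int_{|x-y|\leq\ve}|x-y|^{-n}d\sigma(y)\lesssim c_0$.

By \eqref{gamma}, the change of variables $z\mapsto E^{-1/2}z$ turns $\RR^E_\sigma$ into a constant invertible matrix times the Riesz transform of the image of $\sigma$. It changes the shape of the truncations, which costs $Cc_0$ in norm. Hence $\|\RR_\sigma\|\lesssim\kappa_\ve$ by Theorem \ref{thDT}. By the same theorem and Cotlar's inequality, $g\mapsto\sup_t|H^{(t)}*(g\sigma)|$ has norm at most $C\kappa_\ve$ in $L^2(\sigma)$ for every standard odd $H$. Using \eqref{transfer} with the roles of $\mu$ and $\sigma$ exchanged, we deduce that
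\begin{equation}\label{oneH}
\Bigl\|\sup_{t\geq\ve}|H^{(t)}*(f\mu)|\Bigr\|_{L^2(\mu)}\lesssim\kappa_\ve\|f\|_{L^2(\mu)}.
\end{equation}

Finally, let $\{Y_{j,i}\}$ be an orthonormal basis of the spherical harmonics of odd degree $j$, extended so as to be homogeneous of degree $-n$. For each $j$ there are $O(j^{n-1})$ of them, and each is $O(j^{n+2})$ times a standard odd kernel. If $[H]\leq1$, the coefficients of $H$ in this basis are $O(j^{-2n-4})$. Thus
$$\cS_\ve\nu\lesssim\sum_{j,i}j^{-2n-4}\sup_{t\geq\ve}|Y_{j,i}^{(t)}*\nu|,$$
and the lemma follows from \eqref{oneH}.
\end{proof}

Applying the lemma with $E$ and with $I$, and letting $\ve\to0$, we get in particular
\begin{equation}\label{RE}
c_0+\|\RR^E_\mu\|\approx c_0+\|\RR_\mu\|.
\end{equation}

\section{Proof of Theorems \ref{thA} and \ref{thB} using an absorption argument}\label{sec4}

\subsection{Localization}
Let $l\geq k_0$ be a large integer, to be fixed independently of $\mu$. By a \emph{small ball} we mean a ball $B=B(x_B,2^{-l})$ with $x_B\in G$. Put $E=E_l(x_B)$ and, for $x\in G\cap B$ and $k\geq l$,
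$$H_k^x=U_k(x)\nabla\Gamma_{E_k(x)}-\nabla\Gamma_E.$$
These kernels are odd and homogeneous of degree $-n$. We have $|E_l(x)-E|\lesssim\omega_{l-1}(x)\lesssim\eta_l$, and \eqref{gamma} depends smoothly on the matrix. So \eqref{U} gives
\begin{equation}\label{BV}
[H^x_l]+\sum_{k>l}\,[H^x_k-H^x_{k-1}]\lesssim\eta_l.
\end{equation}
Let $W(x,y)=\sum_{k\geq l}2^{kn}\tau_k(x)\chi_{\{|x-y|\leq2^{3-k}\}}$. For distinct $x,y\in G\cap B$, Proposition \ref{propker} yields
\begin{multline}\label{abel}
K(x,y)-\nabla\Gamma_E(x-y)=H^x_l(x-y)+\sum_{k>l}(H^x_k-H^x_{k-1})(x-y)\,\chi_{\{|x-y|\leq2^{3-k}\}}\\+O\bigl(W(x,y)+W(y,x)\bigr).
\end{multline}
In particular,
\begin{equation}\label{close}
|K(x,y)-\nabla\Gamma_E(x-y)|\lesssim\eta_l\,|x-y|^{-n}.
\end{equation}

\begin{lemma}\label{lemloc}
Let $l$ be large enough. If $B$ is a small ball and $\mu$ is concentrated on $G\cap B$ and has growth $c_0$, then $c_0+\|T_\mu\|\approx c_0+\|\RR_\mu\|$.
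\end{lemma}

\begin{proof}
For $x\in G$ we have $\int W(x,y)|f(y)|\,d\mu(y)\lesssim\eta_lM_n(f\mu)(x)$. By \eqref{max}, the operator with kernel $W$ and its adjoint have norm at most $C\eta_lc_0$. Integrate the other terms on the right side of \eqref{abel} against $f\,d\mu$ over $\{y:|x-y|>t\}$, where $t\geq\ve$. By \eqref{BV}, the result is at most $C\eta_l\,\cS_\ve(f\mu)(x)$ in modulus. Lemma \ref{lemgrand} now gives
$$\sup_{t\geq\ve}\|T_{\mu,t}-\RR^E_{\mu,t}\|\leq C\eta_l\Bigl(c_0+\sup_{t\geq\ve}\|\RR^E_{\mu,t}\|\Bigr)<\infty,$$
with $C$ independent of $l$ and $\ve$. By \eqref{eta}, we can choose $l$ so that $C\eta_l\leq1/2$. Then $c_0+\sup_{t\geq\ve}\|T_{\mu,t}\|\approx c_0+\sup_{t\geq\ve}\|\RR^E_{\mu,t}\|$. Let $\ve\to0$ and use \eqref{RE}.
\end{proof}

\subsection{The growth condition}
The next argument is a version of one by David \cite[p.~56]{Da}. From now on, constants may also depend on $G$ and $A$.

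\begin{lemma}\label{lemgrowth}
A measure $\mu$ as in Theorem \ref{thB} has growth $C\min(\|T_\mu\|,\|\RR_\mu\|)$.
\end{lemma}

\begin{proof}
We treat $T_\mu$; the case of $\RR_\mu$ corresponds to $A=I$. Let $Q$ be a half-open cube of side $\ell$ and diameter less than $2^{-l}$, with $\mu(Q)>0$. It lies in a small ball. Split $Q$ into equal cubes of side $\ell/L$, where $L\geq12$ is a large constant, and let $P$ be one of largest measure. Let $Q'$ be the cube of side $\ell/2$ concentric with $P$.

Any cube $P'$ of the splitting which is not contained in $Q'$ satisfies $\dist(P,P')\geq\ell/8$. By \eqref{gamma} and \eqref{close}, if $L$ and $l$ are large, there is a unit vector $e$ such that $e\cdot K(x,y)\gtrsim\ell^{-n}$ for $x\in P\cap G$ and $y\in P'\cap G$. Testing on $\chi_P$ and $\chi_{P'}$ gives $\mu(P)\mu(P')\lesssim\|T_\mu\|^2\ell^{2n}$. Summing over $P'$, we get
$$\mu(Q')\geq\mu(Q)-C_1\|T_\mu\|^2\ell^{2n}/\mu(Q).$$
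Suppose that $\mu(Q)^2>8C_1\|T_\mu\|^2\ell^{2n}$. Iterating, we obtain cubes $Q_j$ of side $2^{-j}\ell$, each centered in the preceding one, such that, by induction,
$$\mu(Q_j)\geq\mu(Q)-\frac{2C_1\|T_\mu\|^2\ell^{2n}}{\mu(Q)}\sum_{i<j}4^{-in}\geq\frac{\mu(Q)}2.$$
These cubes converge to an atom of $\mu$, which is impossible. Hence $\mu(Q)\lesssim\|T_\mu\|\ell^n$. As $G$ is bounded, the estimate for larger cubes follows by covering.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}
We may assume that one of the norms is finite. Then $\mu$ has growth $c_0\lesssim\min(\|T_\mu\|,\|\RR_\mu\|)$. Split $G$ into finitely many Borel sets $G_i$ of diameter at most $2^{-l-2}$, and split both operators into the corresponding blocks.

If $\dist(G_i,G_j)\leq2^{-l-2}$, then $G_i\cup G_j$ lies in a small ball, and Lemma \ref{lemloc} applies to $\mu|_{G_i\cup G_j}$. Otherwise, for $x\in G_i$ and $y\in G_j$, Lemma \ref{lemdiff}(b), \eqref{rev} and \eqref{fund} give $|K(x,y)|\lesssim N_{l+4}(\EE(\cdot,y))\lesssim1$. The Riesz kernel is bounded there as well, so these blocks have norm at most $C\mu(G)\lesssim c_0$. Summing, $c_0+\|T_\mu\|\approx c_0+\|\RR_\mu\|$, and the bound on $c_0$ finishes the proof.\qed

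\subsection{Proof of Theorem \ref{thA}}
(a) The measure $\mu$ has no atoms. By Egorov's theorem, $\mu$-almost all of $\R^{n+1}$ is covered by countably many compact Dini sets $G$, on each of which $\Theta^{n,*}(\cdot,\mu)$ lies between two positive constants. For each of them, $\mu|_G\approx\HH^n|_G$ by \cite[Theorem 6.9]{Ma}. Since $T_{\mu|_G}$ is bounded, so is $\RR_{\HH^n|_G}$, by Theorem \ref{thB}. By the theorem from \cite{NToV2} quoted in the introduction, $G$ is $n$-rectifiable. Thus $\mu$ is $n$-rectifiable, and so $\Theta^n_*(x,\mu)>0$ $\mu$-a.e.

(b) We need the following form of the $Tb$ theorem of Nazarov, Treil and Volberg. It is obtained by applying \cite[Theorem 2.1]{FV} to each component of the kernel in turn, with $b_1=b_2=1$ and exceptional set $\R^{n+1}\setminus Z_0$.

\begin{theorem}\label{thTb}
Let $\mu$ be finite and compactly supported, and let $\wt T$ have an antisymmetric $n$-dimensional Calder\'on--Zygmund kernel. Suppose that $M_n\mu$ and $\wt T_*\mu$ are bounded on a compact set $Z_0$ with $\mu(Z_0)>0$. Then there is $Z_1\subset Z_0$ with $\mu(Z_1)>0$ such that $\mu|_{Z_1}$ has finite growth and $\|\wt T_{\mu|_{Z_1}}\|<\infty$.
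\end{theorem}

By (a) and exhaustion, it suffices to show that each Borel set $Z\subset\{T_*\mu<\infty\}$ of positive measure has a subset $Z_1$ of positive measure with $\|T_{\mu|_{Z_1}}\|<\infty$. Let $G$ be the support of $\mu$, and take a small open ball $B$ with $\mu(Z\cap B)>0$. We may replace $\mu$ by $\mu|_B$ and $Z$ by $Z\cap G\cap B$, since this does not affect the finiteness of $T_*\mu$ in $B$.

Let $E(x,y)$ be the symmetric part of the mean of $A$ on $B(\frac{x+y}2,|x-y|)$, and put
$$\wt K(x,y)=\nabla\Gamma_{E(x,y)}(x-y).$$
Since $|\nabla E(x,y)|\lesssim|x-y|^{-1}$, this is an antisymmetric Calder\'on--Zygmund kernel. In the situation of Proposition \ref{propker} we have $|E(x,y)-E_k(x)|\lesssim\omega_{k-4}(x)$, and so
$$|K(x,y)-U_k(x)\wt K(x,y)|\lesssim2^{kn}\sup_z\tau_k(z).$$
By \eqref{D1}, $\sum_k\sup_z\tau_k(z)<\infty$. By \eqref{U}, both $U_k(x)$ and $U_k(x)^{-1}$ have uniformly bounded variation in $k$. Summing by parts as in \eqref{abel}, for $\nu=f\mu$ we obtain
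\begin{equation}\label{both}
\wt T_*\nu\lesssim T_*\nu+M_n\nu,\qquad T_*\nu\lesssim\wt T_*\nu+M_n\nu\qquad\text{on }G\cap B.
\end{equation}
As $M_n\mu<\infty$ $\mu$-a.e., the first inequality provides a compact set $Z_0\subset Z$ to which Theorem \ref{thTb} applies. Cotlar's inequality for $\wt T$ on the resulting set $Z_1$, the second inequality in \eqref{both}, and \eqref{max} show that $\|T_{\mu|_{Z_1}}\|<\infty$.\qed

\section{Proof of Theorem \ref{thC} using neutral inclusions}\label{sec5}

Replacing $\varpi$ by $\min(\varpi,1)$, we assume that $\varpi\leq1$. The construction has three parameters, chosen in this order: a large integer $b$, a small number $\ve\in(0,1/2)$, and a sequence of integers $s_k\geq0$ with $s_0=0$ and $|s_{k+1}-s_k|\leq1$. Until Subsection \ref{subend}, implicit constants depend only on $n$.

\subsection{The Cantor set}
Choose $b^{n+1}$ points $z_i\in B(0,1/4)$ with mutual distances at least $c(n)/b$. Put
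$$a=b^{-(n+1)/n},\qquad r_k=2^{s_k}a^k,\qquad\theta_k=2^{-ns_k},$$
so that $a/2\leq r_{k+1}/r_k\leq2a$. Let $\BB_0$ consist of the closed unit ball. The children of a ball $B\in\BB_k$ with center $x_B$ are the closed balls of radius $r_{k+1}$ centered at the points $x_B+r_kz_i$, and $\BB_{k+1}$ is the family of all these children. Since $ab\to0$ as $b\to\infty$, for $b$ large the balls $10B$, $B\in\BB_k$, are pairwise disjoint, and $10B'\subset\frac12B$ whenever $B'$ is a child of $B$.

Let $X=\bigcap_k\bigcup_{B\in\BB_k}B$. Let $\mu$ be the probability measure on $X$ with $\mu(B)=a^{nk}=\theta_kr_k^n$ for $B\in\BB_k$. Then
\begin{equation}\label{mass}
\mu(B(x,r))=\theta_kr_k^n\qquad\text{for }x\in X\text{ and }3r_k\leq r\leq9r_k.
\end{equation}
For $x\in\R^{n+1}$, let $d(x)$ be the number of balls of $\bigcup_k\BB_k$ which contain $x$. Thus $d=\infty$ exactly on $X$, and $d\geq k$ on $10B$ if $B\in\BB_k$.

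\subsection{The matrix $A$ and the vector field $F$}
Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1/2]$ and $0$ on $[3/4,\infty)$. For $0\leq t\leq1/2$, let $\rho_t=1-t\zeta$ and
$$g_t(s)=\frac{s^2\rho_t''(s)+(n+2)s\rho_t'(s)}{n\rho_t(s)},\qquad\Psi_t(z)=g_t(|z|)\Bigl(I-\frac{z\otimes z}{|z|^2}\Bigr).$$
The matrix $\Psi_t$ is smooth, it vanishes unless $1/2<|z|<3/4$, and $|\Psi_t|+|\nabla\Psi_t|\lesssim t$. With $s=|z|$, we have
$$\dv\Bigl((I+\Psi_t)\nabla\Bigl(f(s)\frac{z_j}s\Bigr)\Bigr)=\Bigl(f''+\frac nsf'-\frac{n(1+g_t)}{s^2}f\Bigr)\frac{z_j}s,$$
and this vanishes for $f(s)=s\rho_t(s)$. So the components of $\rho_t(|z|)z$ are $L_{I+\Psi_t}$-harmonic. This map equals $z$ for $|z|\geq3/4$ and $(1-t)z$ for $|z|\leq1/2$.

Let
$$t_k=\ve\,\varpi(a^k),\qquad\lambda_k=\prod_{j<k}(1-t_j),\qquad\lambda_\infty=0.$$
Since $\varpi$ is not Dini, $\sum_kt_k=\infty$, and therefore $\lambda_k\to0$. Define
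\begin{align*}
A(x)&=I+\sum_{k\geq0}\sum_{B\in\BB_k}\Psi_{t_k}\Bigl(\frac{x-x_B}{r_k}\Bigr),\\
F(x)&=x-\sum_{k\geq0}\sum_{B\in\BB_k}\lambda_kt_k\,\zeta\Bigl(\frac{|x-x_B|}{r_k}\Bigr)(x-x_B).
\end{align*}
At each point at most one summand in the formula for $A$ is non-zero. Hence $A$ is symmetric, smooth away from $X$, and $\|A-I\|_\infty\lesssim\ve$. Between two points $x$ and $y$, a summand of generation $k$ varies by at most
$$Ct_k\min\Bigl(1,\frac{|x-y|}{r_k}\Bigr)\leq C\ve\,\varpi(r_k)\min\Bigl(1,\frac{|x-y|}{r_k}\Bigr)\leq C\ve\,\varpi(|x-y|),$$
by the concavity of $\varpi$. Thus $A$ is elliptic and $|A(x)-A(y)|\leq\varpi(|x-y|)$, if $\ve$ is small.

Write $\lambda(x,k)=\lambda_{\min(k,d(x))}$.

\begin{lemma}\label{lemF}
The map $F$ is $C^1$, its components are $L_A$-harmonic in $\R^{n+1}$, and $DF(x)=\lambda_{d(x)}(I+O(\ve))$. Moreover, for all $x\in\R^{n+1}$, $k\geq0$ and $z\in B(x,r_k)$,
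\begin{equation}\label{flat}
|F(z)-F(x)-\lambda(x,k)(z-x)|\lesssim\ve\,\lambda(x,k)\,r_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $A^k$ and $F^k$ be obtained by keeping only the generations less than $k$. By induction, $A^k=I$ and $DF^k=\lambda_kI$ on $10B$ for each $B\in\BB_k$. On such a ball $B$, the pair $(A^{k+1},F^{k+1})$ is therefore a translated and rescaled copy of $(I+\Psi_{t_k},\rho_{t_k}(|z|)z)$. Outside the balls $\frac34B$ it equals $(A^k,F^k)$. Hence $L_{A^k}F^k=0$ for all $k$. Now $A^k\to A$ uniformly, and $F^k\to F$ in $C^1$ because $\|F^{k+1}-F^k\|_{C^1}\lesssim\lambda_kt_k=\lambda_k-\lambda_{k+1}$. So $L_AF=0$. If $x\in X$, then $DF(x)=\lim_k\lambda_kI=0$. Otherwise $DF(x)=DF^{d(x)}(x)=\lambda_{d(x)}(I+O(\ve))$.

To prove \eqref{flat}, suppose first that $B(x,r_k)$ meets some $B\in\BB_k$. Then it lies in $10B$, so $\lambda(x,k)=\lambda_k$ and $DF^k=\lambda_kI$ on it. It remains to note that $|F-F^k|\leq\sum_{j\geq k}\lambda_jt_jr_j\leq2\ve\lambda_kr_k$.

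In the remaining case $d\leq k$ on $B(x,r_k)$. If this ball meets some $B\in\BB_j$ with $j<k$, then it lies in $10B$, and so $d\geq j$ on all of it. Thus $d$ varies by at most $1$ on $B(x,r_k)$. Hence $DF=\lambda(x,k)(I+O(\ve))$ there, and \eqref{flat} follows.
\end{proof}

\subsection{A pointwise estimate}
We show next that every solution inherits the decay of $DF$.

\begin{lemma}\label{lemdamp}
One can choose $b$ and $\ve$, depending only on $n$, so that the following holds for all $x\in\R^{n+1}$ and $k\geq0$. Every $L_A$-harmonic function $u$ in $B(x,r_k)$ is differentiable at $x$, and, if $u$ is bounded,
$$|\nabla u(x)|\lesssim\frac{\lambda_{d(x)}}{\lambda(x,k)}\,D_k(u),\qquad\text{where }D_k(u)=\frac1{r_k}\osc_{B(x,r_k)}u.$$
\end{lemma}

\begin{proof}
Solutions are locally bounded, so it suffices to consider bounded $u$. We claim that there is $\xi_k\in\R^{n+1}$ such that
\begin{equation}\label{claim}
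|\xi_k|\lesssim\frac{D_k(u)}{\lambda(x,k)},\qquad D_{k+1}(u-\xi_k\cdot F)\leq\tfrac14D_k(u).
\end{equation}
Normalize so that $D_k(u)=1$. If $\ve\leq a^2$ is small enough in terms of $a$, there is a harmonic function $v$ in $B(x,r_k/2)$ with $|u-v|\leq a^2r_k$ there. This follows by rescaling and compactness: by the estimates of De Giorgi--Nash and Caccioppoli, a bounded sequence of solutions in the unit ball, for matrices tending uniformly to $I$, has a subsequence converging locally uniformly to a harmonic function.

We have $|\nabla v(x)|\lesssim1$, and $|\nabla^2v|\lesssim r_k^{-1}$ in $B(x,r_k/4)$. Take $\xi_k=\nabla v(x)/\lambda(x,k)$. By Taylor's formula and \eqref{flat},
$$D_{k+1}(u-\xi_k\cdot F)\lesssim\frac{r_{k+1}}{r_k}+(a^2+\ve)\frac{r_k}{r_{k+1}}\lesssim a.$$
This proves \eqref{claim} if $b$ is large.

Iterating, we obtain functions $u_k=u$ and $u_{j+1}=u_j-\xi_j\cdot F$ with $D_j(u_j)\leq4^{k-j}D_k(u)$. Since $\lambda(x,i+1)\geq\lambda(x,i)/2$,
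$$\sum_{i\geq j}|\xi_i|\lesssim\frac{4^{k-j}D_k(u)}{\lambda(x,j)}\qquad\text{for }j\geq k.$$
Let $\xi=\sum_{i\geq k}\xi_i$. By \eqref{flat}, $D_j(F)\lesssim\lambda(x,j)$, and so $D_j(u-\xi\cdot F)\lesssim4^{k-j}D_k(u)\to0$. As $r_{j+1}\geq ar_j/2$, the function $u-\xi\cdot F$ is differentiable at $x$, with zero gradient. Thus $\nabla u(x)=DF(x)^T\xi$, and the estimate follows from Lemma \ref{lemF}.
\end{proof}

\subsection{Conclusion}\label{subend}
Fix $b$ and $\ve$ as above. An $L_A$-harmonic function is smooth away from $X$. By Lemma \ref{lemdamp}, its gradient vanishes on $X$, and tends to zero at the points of $X$ because $d(z)\to\infty$ as $\dist(z,X)\to0$. So it is $C^1$.

By \eqref{fund} and the estimates of Moser and Poincar\'e, the oscillation of $\EE(\cdot,y)$ on $B(z,|z-y|/4)$ is at most $C|z-y|^{1-n}$. Setting $r_{-1}=\infty$, we deduce from Lemma \ref{lemdamp} that
\begin{equation}\label{Kdamp}
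|K(z,y)|\lesssim\frac{\lambda_{d(z)}}{\lambda(z,k)}\,r_k^{-n}\qquad\text{if }4r_k\leq|z-y|<4r_{k-1},\quad k\geq0.
\end{equation}
This proves (b) for every choice of the sequence $s_k$.

If $s_k=0$ for all $k$, then \eqref{mass} shows that $\mu$ is AD-regular and that $\Theta^n_*(x,\mu)<\Theta^{n,*}(x,\mu)$ for all $x\in X$. The two densities would agree almost everywhere on any rectifiable subset of $X$. Hence $X$ is purely $n$-unrectifiable, which proves the last assertion of the theorem.

For the main example, choose $J=\{0=j_0<j_1<\cdots\}$ so that
$$j_{i+1}-j_i\to\infty\qquad\text{and}\qquad\lambda_{j_{i+1}}\leq\tfrac12\lambda_{j_i},$$
and let $s_k=\dist(k,J)$. This is legitimate because the numbers $\lambda_k$ do not depend on the sequence $s_k$. Then $\limsup_k\theta_k=1$ and $\liminf_k\theta_k=0$. By \eqref{mass}, $\Theta^{n,*}(x,\mu)\approx1$ and $\Theta^n_*(x,\mu)=0$ for all $x\in X$. This gives (a), and also $\mu\approx\HH^n|_X$.

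It remains to prove (c). Let $x$ and $z$ be as in that statement, and put $m=d(z)<\infty$. Suppose that $k\geq1$ and that $B(z,4r_{k-1})$ meets $X$. Then $z\in10B$ for some $B\in\BB_{k-1}$, so $k\leq m+1$. Moreover $B(z,4r_{k-1})\subset B(x,12r_{k-1})$, and the last ball has measure at most $C\theta_kr_k^n$. Hence, by \eqref{Kdamp},
$$\int|K(z,y)|\,|f(y)|\,d\mu(y)\lesssim\Bigl(1+\sum_{k=0}^m\theta_k\frac{\lambda_m}{\lambda_k}\Bigr)M_\mu f(x).$$
For each $i$ we have $\sum_{j_i\leq k<j_{i+1}}\theta_k\leq4$. Let $l$ be such that $j_l\leq m<j_{l+1}$. If $i<l$ and $j_i\leq k<j_{i+1}$, then $\lambda_m/\lambda_k\leq\lambda_{j_l}/\lambda_{j_{i+1}}\leq2^{i+1-l}$. Therefore
$$\sum_{k=0}^m\theta_k\frac{\lambda_m}{\lambda_k}\leq4+4\sum_{i<l}2^{i+1-l}\leq12,$$
and the proof of Theorem \ref{thC} is complete.\qed

\end{document}
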